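\documentclass{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Corol}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{example}[Th]{Example}

\begin{document}

\title{A short proof of the F\'eray--Vassilieva theorem on colored
permutations and long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take at random a permutation $\beta$ of $n$ symbols whose cycles are colored
with $p$ colors, the number of symbols of each color being prescribed.
F\'eray and Vassilieva proved that $(1\ 2\ \ldots\ n)\beta^{-1}$ is then a long
cycle with probability $\frac{1}{n-p+1}$. We give a short self-contained proof.
Colored permutations are the winning deals of a game of clock solitaire, and a
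winning deal keeps winning as long as $p-1$ particular cards stay in place.
Once these cards are fixed, what remains is an arbitrary permutation of $n-p+1$
objects, which has as many cycles as the product. The proof needs no
characters, no enumeration of trees and no summation.
\end{abstract}

\begin{keyword}
Colored Permutations, Long Cycle Factorization, Clock Solitaire
\end{keyword}
\maketitle

\section{Introduction}

Factorizations of the long cycle $\gamma=(1\ 2\ \ldots\ n)$ into two
permutations have been counted both with characters and with bijections. Some
of the simplest formulae arise when one factor is again a long cycle, that is, a
permutation of $[n]=\{1,\dots,n\}$ with a single cycle. Write $s(n,m)$ for the
number of permutations of $[n]$ with $m$ cycles.

\begin{Th}[\cite{KL}]\label{th:KL}
If $m\equiv n \pmod 2$, there are $\frac{2}{n(n+1)}\,s(n+1,m)$ permutations
$\beta$ of $[n]$ with $m$ cycles for which $\gamma\beta^{-1}$ is a long cycle.
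\end{Th}

This result of J.H. Kwak and J. Lee was rediscovered by D. Zagier \cite{Zagier}
and R. Stanley \cite{Stanley}, and proved combinatorially by R. Cori, M. Marcus
and G. Schaeffer \cite{CMS}. V. F\'eray and E.A. Vassilieva \cite{FV} refined it
by means of the following objects.

\begin{Def}
A colored permutation of $[n]$ is a pair $(\beta,\pi)$, where $\pi$ is a set
partition of $[n]$ and $\beta$ is a permutation mapping each block of $\pi$ to
itself. Its type is the partition of $n$ formed by the sizes of the blocks. We
write $\mathcal C(\lambda)$ for the set of colored permutations of type
$\lambda$.
\end{Def}

The purpose of this paper is to give a simple proof of their main theorem.

\begin{Th}[{\cite[Theorem 1.4]{FV}}]\label{th:main}
Let $\lambda$ be a partition of $n$ with $p$ parts, and let $(\beta,\pi)$ be
uniformly distributed in $\mathcal C(\lambda)$. Then $\gamma\beta^{-1}$ is a
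long cycle with probability $1/(n-p+1)$.
\end{Th}

The number $1/(n-p+1)$ is also the probability that a uniform permutation of
$n-p+1$ objects has a single cycle. Our proof exhibits such a permutation, and
so it gives more at no extra cost.

\begin{Th}\label{th:cycles}
Under the same hypotheses, $\gamma\beta^{-1}$ has $m$ cycles with probability
$s(n-p+1,m)/(n-p+1)!$, for every $m\geq 1$.
\end{Th}

This statement is also known: it is equivalent to a formula of O. Bernardi,
R.R.X. Du, A.H. Morales and R. Stanley \cite[Section 3.1]{BDMS}.
\medskip

Let us recall the existing routes to Theorem \ref{th:main}. The original proof
embeds the colored permutations with $\gamma\beta^{-1}$ long into a set of
permuted thorn trees, characterizes the image, and measures it by an induction
on $p$; its authors ask for a better argument for this last step. A second route
colors both factors. The resulting factorizations are counted by a formula of
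Morales and Vassilieva \cite{MV} (see \cite{Bernardi,BM,CFF,Vassilieva} for
other proofs), and an alternating sum then removes the second coloring, as in
\cite{BDMS}. Thirdly, R.X.F. Chen \cite{Chen1,Chen2} uses recurrences on plane
permutations; in particular he proves Corollary \ref{cor:type} below, which is
equivalent to Theorem \ref{th:main} by \cite[Section 6]{FV}. Finally, the
theorem follows quickly by averaging an integral formula of G. Boccara
\cite{Boccara} over $\mathcal C(\lambda)$. The work then lies in that formula,
whose short proof \cite[Section 2]{Desai} rests on the Frobenius formula and the
Murnaghan--Nakayama rule.

The closest work to ours is that of Bernardi \cite{Bernardi} and of Bernardi and
Morales \cite{BM}. Following B. Lass \cite{Lass}, they read a colored
factorization as an Eulerian tour on the set of colors, and apply the last-exit
argument of the BEST theorem \cite{AEB}. We borrow both ideas, in the form of
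the game of clock solitaire analyzed by D.E. Knuth
\cite[Section 2.3.4.2]{Knuth}, and we prove what we need of them. A related tree
condition occurs in \cite[Section 5]{FV}. Our contribution is to carry the
second factor through the encoding as an uncolored permutation, and then to
condition on the last exits instead of counting them. This removes the
enumeration of trees, the second coloring and the alternating sum. Not even the
cardinality of $\mathcal C(\lambda)$ is needed.
\medskip

\noindent{\em Outline of the paper.} Section \ref{sect:psi} encodes colored
permutations as deals, and Section \ref{sect:reverse} identifies the image of
the encoding as the set of winning deals. Theorems \ref{th:main} and
\ref{th:cycles} are proved in Section \ref{sect:proportion}. These three
sections use no outside result. Section \ref{sect:link} is a complement which
recovers Theorem \ref{th:KL} and its refinement by cycle type.

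\section{Mapping colored permutations to deals}\label{sect:psi}

We fix a partition $\lambda=(\lambda_1,\dots,\lambda_p)$ of $n$. Permutations
are composed from right to left.

\subsection{Reformulation of the problem}

Number the blocks of $\pi$ so that block $i$ has size $\lambda_i$. The number of
ways to do this depends only on $\lambda$, so no probability is affected. The
partition $\pi$ becomes a map $\varphi:[n]\to[p]$ which takes each value $i$
exactly $\lambda_i$ times and satisfies $\varphi\circ\beta^{-1}=\varphi$.

Next, replace $\beta$ by $\alpha=\beta^{-1}\gamma$, which is conjugate to
$\gamma\beta^{-1}$. The condition $\varphi\circ\beta^{-1}=\varphi$ becomes
\begin{equation}\label{eq:pair}
\varphi(\alpha(t))=\varphi(t+1)\qquad\text{for all }t\in[n],
\end{equation}
where $n+1$ is read as $1$. Let $\mathcal P(\lambda)$ be the set of these pairs
$(\alpha,\varphi)$. We have to find the distribution of the number of cycles of
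$\alpha$ when $(\alpha,\varphi)$ is uniform in $\mathcal P(\lambda)$.

\subsection{Deals}

Let $X=\{(i,k): 1\le i\le p,\ 1\le k\le\lambda_i\}$ be the Young diagram of
$\lambda$; the box $(i,k)$ is the $k$-th from the left in row $i$.

\begin{Def}
A deal is a pair $(r,\sigma)$, where $r\in[p]$ and $\sigma$ is a permutation
of $X$.
\end{Def}

One may picture each box $x$ as closed, and containing a card on which
$\sigma(x)$ is written.

Given $(\alpha,\varphi)\in\mathcal P(\lambda)$, put $x_t=(i,k)$ if $t$ is the
$k$-th smallest element of $\varphi^{-1}(i)$. Then $t\mapsto x_t$ is a bijection
from $[n]$ to $X$, and we use it to relabel $\alpha$:
\[
\Psi(\alpha,\varphi)=(r,\sigma),\qquad\text{where }\ r=\varphi(1)
\ \text{ and }\ \sigma(x_t)=x_{\alpha(t)}.
\]
In particular, $\sigma$ and $\alpha$ have the same number of cycles.

\begin{example}\label{ex:deal}
Take $\lambda=(2,2)$, and call the boxes $a_1,a_2$ in row $1$ and $b_1,b_2$ in
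row $2$. Let $\beta=(1\,3)(2\,4)$, with first block $\{1,3\}$ and second block
$\{2,4\}$. Then $\alpha=(1\,4\,3\,2)$ and
$(x_1,x_2,x_3,x_4)=(a_1,b_1,a_2,b_2)$, so $r=1$ and
$\sigma=(a_1\,b_2\,a_2\,b_1)$.
\end{example}

\section{Reverse mapping and image set}\label{sect:reverse}

\subsection{Playing a deal}

A deal $(r,\sigma)$ is played as follows.
\begin{quote}
Begin by calling row $r$. Whenever a row is called, open its leftmost closed
box $x$, and call the row of $\sigma(x)$. Stop when the row called is
\emph{finished}, that is, has no closed box left.
\end{quote}
The deal is \emph{winning} if every box gets opened.

\begin{Lem}\label{lem:end}
At the end of any game, winning or not:
\begin{enumerate}[(i)]
\item the last row called is row $r$, which is therefore finished;
\item if $\sigma(x)$ lies in a finished row, then $x$ is open.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $u_j$ be the number of open boxes in row $j$, and $v_j\le\lambda_j$ the
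number of open boxes $x$ with $\sigma(x)$ in row $j$. Let $r'$ be the last row
called. Every call but the last opens a box, and every call but the first comes
from an opened box. Counting the calls to row $j$ in these two ways gives
\[
u_j+\delta_{j,r'}=v_j+\delta_{j,r}.
\]
As $u_{r'}=\lambda_{r'}\geq v_{r'}$, this forces $r'=r$, and then $u_j=v_j$ for
all $j$. If row $j$ is finished, we get $v_j=\lambda_j$: all the $\lambda_j$
boxes that $\sigma$ sends into row $j$ are open.
\end{proof}

\subsection{The game inverts $\Psi$}

\begin{Prop}\label{prop:bij}
The mapping $\Psi$ is a bijection from $\mathcal P(\lambda)$ onto the set of
winning deals.
\end{Prop}

\begin{proof}
Play the deal $(r,\sigma)=\Psi(\alpha,\varphi)$. The first box opened is $x_1$.
If $x_1,\dots,x_t$ have been opened in this order and $t<n$, the next row called
is that of $x_{\alpha(t)}$. By \eqref{eq:pair} this is row $\varphi(t+1)$, whose
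leftmost closed box is $x_{t+1}$. So the deal is winning, and it determines the
sequence $x_1,\dots,x_n$. It thus determines $(\alpha,\varphi)$, through
\begin{equation}\label{eq:inverse}
\varphi(t)=\text{row of }x_t,\qquad x_{\alpha(t)}=\sigma(x_t).
\end{equation}

Conversely, let a winning deal $(r,\sigma)$ open the boxes in the order
$x_1,\dots,x_n$, and define $(\alpha,\varphi)$ by \eqref{eq:inverse}. Equation
\eqref{eq:pair} holds for $t<n$ by the rule of the game, and for $t=n$ by Lemma
\ref{lem:end}(i). Since $x_1$ is in row $r$ and each row is opened from left to
right, $\Psi(\alpha,\varphi)=(r,\sigma)$.
\end{proof}

\section{Proportion of long cycles in the image set}\label{sect:proportion}

\subsection{Only $p-1$ cards matter}

Let $\omega_i=(i,\lambda_i)$ be the last box of row $i$, so that row $i$ is
finished exactly when $\omega_i$ is open. Put $L_r=\{\omega_i: i\neq r\}$. The
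next lemma is the classical last-exit argument.

\begin{Lem}\label{lem:last}
Let $(r,\sigma)$ be a winning deal.
\begin{enumerate}[(a)]
\item No cycle of $\sigma$ is contained in $L_r$.
\item If a permutation $\sigma'$ of $X$ agrees with $\sigma$ on $L_r$, then
$(r,\sigma')$ is winning.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $t_i$ be the time at which $\omega_i$ is opened in the game $(r,\sigma)$. We
claim that
\begin{equation}\label{eq:later}
\text{if $\sigma(\omega_i)$ lies in a row $j\neq r$, then $t_j>t_i$.}
\end{equation}
Indeed, row $j$ is called just after $\omega_i$ is opened. By Lemma
\ref{lem:end}(i) this call is not the last one, so $\omega_j$ is still closed.

By \eqref{eq:later}, the times would increase strictly all the way around a
cycle contained in $L_r$. This proves (a).

For (b), play $(r,\sigma')$ to its end and suppose that some rows are
unfinished. Among them, choose the row $i$ for which $t_i$ is largest. By Lemma
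\ref{lem:end}(i) we have $i\neq r$, so $\sigma'(\omega_i)=\sigma(\omega_i)$. By
\eqref{eq:later}, the row $j$ of this box satisfies $j=r$ or $t_j>t_i$, and in
both cases it is finished. Lemma \ref{lem:end}(ii), applied to $(r,\sigma')$,
shows that $\omega_i$ is open. So row $i$ is finished, a contradiction.
\end{proof}

\subsection{The other cards form an arbitrary permutation}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:cycles}]
By Section \ref{sect:psi} and Proposition \ref{prop:bij}, the number of cycles
of $\gamma\beta^{-1}$ is distributed like that of $\sigma$ in a uniform winning
deal $(r,\sigma)$. Sort the winning deals into classes according to $r$ and to
the restriction $f$ of $\sigma$ to $L_r$, and fix one class. By Lemma
\ref{lem:last}(b), in this class $\sigma$ ranges over \emph{all} permutations of
$X$ extending $f$.

Draw the $p-1$ arrows $x\to f(x)$ for $x\in L_r$. The map $f$ is injective and,
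by Lemma \ref{lem:last}(a), the arrows form no cycle. They therefore arrange the
$n$ boxes into $n-p+1$ disjoint directed paths, an isolated box counting as a
path. To extend $f$ to a permutation $\sigma$ is to send the ends of these paths
bijectively to their beginnings, that is, to choose a permutation of the paths.
The cycles of $\sigma$ are obtained by concatenating the paths along the cycles
of this permutation.

Each class is thus in bijection with the symmetric group $S_{n-p+1}$, and the
bijection preserves the number of cycles. This proves Theorem \ref{th:cycles}.
In particular, the proportion of long cycles is
$(n-p)!/(n-p+1)!=1/(n-p+1)$, which is Theorem \ref{th:main}.
\end{proof}

\begin{example}
In Example \ref{ex:deal} we have $L_1=\{b_2\}$ and $f(b_2)=a_2$, so the three
paths are $a_1$, $b_1$ and $b_2\to a_2$. The class consists of the six deals
below, and the first two give long cycles.
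\[
\begin{array}{l|c|l|l}
\sigma & \text{order of opening} & \beta & \pi\\ \hline
(a_1\,b_2\,a_2\,b_1) & a_1,b_1,a_2,b_2 & (1\,3)(2\,4) & \{1,3\},\{2,4\}\\
(a_1\,b_1\,b_2\,a_2) & a_1,b_1,b_2,a_2 & \mathrm{id}  & \{1,4\},\{2,3\}\\
(a_1\,b_1)(b_2\,a_2) & a_1,b_1,a_2,b_2 & (1\,3)       & \{1,3\},\{2,4\}\\
(a_1\,b_2\,a_2)(b_1) & a_1,b_1,b_2,a_2 & (2\,3)       & \{1,4\},\{2,3\}\\
(a_1)(b_1\,b_2\,a_2) & a_1,a_2,b_1,b_2 & (1\,2)       & \{1,2\},\{3,4\}\\
(a_1)(b_1)(b_2\,a_2) & a_1,a_2,b_1,b_2 & (1\,2)(3\,4) & \{1,2\},\{3,4\}
\end{array}
\]
\end{example}

\section{From Theorem \ref{th:main} to Theorem \ref{th:KL}}\label{sect:link}

For completeness we derive the uncolored form of the theorem. The method is that
of \cite[Section 6]{FV}; we only observe that it does not require thorn trees.

Let $A(\mu)$ be the number of permutations of cycle type $\mu$, and $B(\lambda)$
the number of $\beta\in S_n$ of cycle type $\lambda$ with $\gamma\beta^{-1}$
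long. Write $\ell(\lambda)$ for the number of parts of $\lambda$, $m_i(\lambda)$
for the number of parts equal to $i$, and $\lambda^{\uparrow(i)}$ for the result
of changing one part $i\geq1$ into $i+1$.

\begin{Corol}[{\cite[Theorem 1.5]{FV}}]\label{cor:type}
If $\mu\vdash n+1$ and $\ell(\mu)\equiv n\pmod 2$, then
\[
\frac{n+1}{2}\sum_{(\lambda,i)\,:\,\lambda^{\uparrow(i)}=\mu}
i\,m_i(\lambda)\,B(\lambda)=A(\mu).
\]
\end{Corol}

\begin{proof}
Let $P_\lambda$, $h_k$ and $e_k$ be the power sum, complete and elementary
symmetric polynomials in $z_1,\dots,z_{n+1}$, and put
$F=\sum_{\lambda\vdash n}B(\lambda)P_\lambda$. Take a monomial
$\prod_i z_i^{d_i}$ of degree $n$ involving $p$ variables. There are
$(n!/\prod_i d_i!)\prod_i d_i!=n!$ pairs $(\beta,\varphi)$ with
$\varphi\circ\beta=\varphi$ and $|\varphi^{-1}(i)|=d_i$ for all $i$. The
coefficient of the monomial in $F$ counts those with $\gamma\beta^{-1}$ long, so
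it equals $n!/(n-p+1)$ by Theorem \ref{th:main}.

Apply the derivation $\Delta=\sum_i z_i^2\,\partial/\partial z_i$. In
$\Delta F$, a monomial $\prod_i z_i^{w_i}$ of degree $n+1$ involving $p\le n$
variables has coefficient
\[
\sum_{i\,:\,w_i\geq 2}(w_i-1)\,\frac{n!}{n-p+1}=n!,
\]
while $z_1\cdots z_{n+1}$ has coefficient $0$. Hence
$\Delta F=n!\,(h_{n+1}-e_{n+1})$. The classical expansions
\cite[Chapter I, (2.14$'$)]{Macdonald}
\[
(n+1)!\,h_{n+1}=\sum_{\mu\vdash n+1} A(\mu)P_\mu,\qquad
(n+1)!\,e_{n+1}=\sum_{\mu\vdash n+1} (-1)^{n+1-\ell(\mu)}A(\mu)P_\mu
\]
show that $P_\mu$ has coefficient $2A(\mu)/(n+1)$ in $\Delta F$ when
$\ell(\mu)\equiv n\pmod 2$. On the other hand, $\Delta P_i=iP_{i+1}$ gives
$\Delta P_\lambda=\sum_i i\,m_i(\lambda)P_{\lambda^{\uparrow(i)}}$. The $P_\mu$
with $\mu\vdash n+1$ are linearly independent, so we conclude by comparing
coefficients.
\end{proof}

Since $\sum_i i\,m_i(\lambda)=n$, adding these identities over all $\mu$ with
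$m$ parts yields Theorem \ref{th:KL}.

\begin{thebibliography}{BDMS14}

\bibitem[AEB51]{AEB}
T. van Aardenne-Ehrenfest and N.G. de Bruijn, Circuits and trees in oriented
linear graphs, \emph{Simon Stevin} 28 (1951), 203--217.

\bibitem[Ber12]{Bernardi}
O. Bernardi, An analogue of the Harer--Zagier formula for unicellular maps on
general surfaces, \emph{Adv. in Appl. Math.} 48 (2012), 164--180;
arXiv:1011.2311.

\bibitem[BDMS14]{BDMS}
O. Bernardi, R.R.X. Du, A.H. Morales and R.P. Stanley, Separation probabilities
for products of permutations, \emph{Combin. Probab. Comput.} 23 (2014),
201--222; arXiv:1202.6471.

\bibitem[BM13]{BM}
O. Bernardi and A.H. Morales, Bijections and symmetries for the factorizations
of the long cycle, \emph{Adv. in Appl. Math.} 50 (2013), 702--722;
arXiv:1112.4970.

\bibitem[Boc80]{Boccara}
G. Boccara, Nombre de repr\'esentations d'une permutation comme produit de deux
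cycles de longueurs donn\'ees, \emph{Discrete Math.} 29 (1980), 105--134.

\bibitem[CFF13]{CFF}
G. Chapuy, V. F\'eray and \'E. Fusy, A simple model of trees for unicellular
maps, \emph{J. Combin. Theory Ser. A} 120 (2013), 2064--2092; arXiv:1202.3252.

\bibitem[Che19a]{Chen1}
R.X.F. Chen, Combinatorially refine a Zagier--Stanley result on products of
permutations, arXiv:1910.01029 (2019).

\bibitem[Che19b]{Chen2}
R.X.F. Chen, A versatile combinatorial approach of studying products of long
cycles in symmetric groups, arXiv:1910.03571 (2019).

\bibitem[CMS12]{CMS}
R. Cori, M. Marcus and G. Schaeffer, Odd permutations are nicer than even ones,
\emph{European J. Combin.} 33 (2012), 1467--1478.

\bibitem[Des26]{Desai}
A. Desai, Separation probabilities for products of two random cycles,
arXiv:2612.04448 (2026).

\bibitem[FV12]{FV}
V. F\'eray and E.A. Vassilieva, Bijective enumeration of some colored
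permutations given by the product of two long cycles, \emph{Discrete Math.} 312
(2012), 279--292; arXiv:1006.3474.

\bibitem[Knu97]{Knuth}
D.E. Knuth, \emph{The Art of Computer Programming, Vol. 1: Fundamental
Algorithms}, 3rd ed., Addison-Wesley, 1997.

\bibitem[KL93]{KL}
J.H. Kwak and J. Lee, Genus polynomials of dipoles, \emph{Kyungpook Math. J.} 33
(1993), 115--125.

\bibitem[Las01]{Lass}
B. Lass, D\'emonstration combinatoire de la formule de Harer--Zagier,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 155--160.

\bibitem[Mac95]{Macdonald}
I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford
University Press, 1995.

\bibitem[MV09]{MV}
A.H. Morales and E.A. Vassilieva, Bijective enumeration of bicolored maps of
given vertex degree distribution, \emph{DMTCS Proc.} AK (FPSAC 2009), 661--672.

\bibitem[Sta11]{Stanley}
R.P. Stanley, Two enumerative results on cycles of permutations,
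\emph{European J. Combin.} 32 (2011), 937--943; arXiv:0901.2008.

\bibitem[Vas11]{Vassilieva}
E.A. Vassilieva, Explicit monomial expansions of the generating series for
connection coefficients, arXiv:1111.6215 (2011).

\bibitem[Zag95]{Zagier}
D. Zagier, On the distribution of the number of cycles of elements in symmetric
groups, \emph{Nieuw Arch. Wisk.} (4) 13 (1995), 489--495.

\end{thebibliography}

\end{document}
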